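\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{construction}[theorem]{Construction}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\QS}{\mathrm{QS}}
\newcommand{\Lk}{\mathrm{L}}

\title{The spectrum for simple quadruple systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a $3$-$(v,4,\lambda)$ design without repeated blocks exists if and only if $1\le\lambda\le v-3$ and $\gcd(v-3,12)$ divides $\lambda$. There are no exceptions. This is the analogue for quadruple systems of Dehon's theorem on triple systems.
\end{abstract}

\section{Introduction}

A $t$-$(v,k,\lambda)$ {\it design} is a pair $(X,\B)$ with the following properties.

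(1) $X$ consists of $v\ge k$ {\it points}.

(2) $\B$ is a multiset of $k$-subsets of $X$, the {\it blocks}.

(3) Every $t$-subset of $X$ lies in exactly $\lambda$ blocks.

\noindent The numbers $v$ and $\lambda$ are the {\it order} and the {\it index}. The design is {\it simple} when $\B$ is a set. A {\it large set} of $t$-$(v,k,\lambda)$ designs is a partition of all $k$-subsets of $X$ into such designs.

A $3$-$(v,4,\lambda)$ design is a {\it quadruple system}. We write $\QS(v,\lambda)$ for a {\it simple} quadruple system, and in proofs we allow the empty one, $\QS(v,0)$. Counting the blocks through a set of at most two points shows that
$$2\mid\lambda(v-2),\qquad 6\mid\lambda(v-1)(v-2),\qquad 24\mid\lambda v(v-1)(v-2).$$
Thus $\lambda$ is divisible by $2$ if $v$ is odd, by $3$ if $3\mid v$, and by $4$ if $v\equiv3\pmod4$. Since a triple lies in only $v-3$ quadruples, we have the following conditions.

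\begin{theorem}\label{necessary}
The parameters of a $\QS(v,\lambda)$ satisfy $v\ge4$, $0\le\lambda\le v-3$ and $\lambda\equiv0\pmod{\gcd(v-3,12)}$.
\end{theorem}

We call such a pair $(v,\lambda)$ {\it admissible}. Hanani \cite{H60,H63} proved that the divisibility conditions are sufficient if blocks may be repeated. For $2$-$(v,3,\lambda)$ designs, Dehon \cite{D83} showed in 1983 that repetition can be avoided whenever $\lambda\le v-2$. For quadruple systems this problem has, to our knowledge, been solved only in part. The next two theorems collect the existence results on which we rely.

\begin{theorem}\label{known}
1. A $\QS(v,1)$ exists for all $v\equiv2,4\pmod6$, $v\ge4$ {\rm\cite{H60}}.

\noindent 2. Two disjoint $\QS(v,1)$s on the same points, and hence a $\QS(v,2)$, exist for all $v\equiv2,4\pmod6$, $v\ge8$ {\rm\cite{EH91}}.

\noindent 3. If $3\mid v$ and $v\ge6$, there is a large set of $3$-$(v,4,\gcd(v-3,12))$ designs {\rm\cite{T84}}. Unions of its members give a $\QS(v,\lambda)$ for every admissible $\lambda$.
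\end{theorem}

\begin{theorem}\label{triples}
1. A large set of $2$-$(v,3,1)$ designs exists for all $v\equiv1,3\pmod6$, $v\ge3$, $v\ne7$ {\rm\cite{Lu,T91}}.

\noindent 2. A large set of $2$-$(v,3,2)$ designs exists for all $v\equiv0,4\pmod6$, $v\ge4$ {\rm\cite{S74,T75}}.
\end{theorem}

In addition, Phelps, Stinson and Vanstone \cite{PSV} settled the case $\lambda=3$, and Lindner's construction \cite{L77} of $v/2$ disjoint $\QS(v,1)$s deals with $v\equiv4,8\pmod{12}$, $v\ge16$. Keevash's existence theorem for large sets \cite{K18} gives a $\QS(v,\lambda)$ for all admissible pairs with $v\ge v_0$. Its proof is probabilistic, and it says nothing about the orders below the very large, unspecified constant $v_0$.

The quadruples that are not blocks of a simple system form another one, so only half of the indices need attention.

\begin{lemma}\label{complement}
A $\QS(v,\lambda)$ exists if and only if a $\QS(v,v-3-\lambda)$ exists.
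\end{lemma}

We settle the problem for every order and every index. The proof is constructive, and uses neither the asymptotic theorem nor a computer search.

\begin{theorem}\label{main}
Let $v$ and $\lambda$ be positive integers. A simple $3$-$(v,4,\lambda)$ design exists if and only if $\lambda\le v-3$ and $\lambda\equiv0\pmod{\gcd(v-3,12)}$.
\end{theorem}

The proof is by induction on $v$. Section 2 uses large sets of triple systems to multiply $v-3$. Section 3 constructs the blocks needed to join two systems of the same order. These tools are applied to odd orders in Section 4 and to even orders in Section 5, where the proof of Theorem~\ref{main} is completed.

\section{Large sets and weights}

We first form products of large sets, as in the method of partitionable sets of Ajoodani-Namini and Khosrovshahi \cite{AK94}. Let $Y_1,\dots,Y_n$ be disjoint sets and let $s_1,\dots,s_n\in\{1,2,3\}$ have sum $4$. A subset $T$ of $\bigcup Y_i$ {\it fits} if $|T\cap Y_i|\le s_i$ for every $i$.

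\begin{lemma}\label{product}
Let $m\ge1$, $0\le w\le m$ and $|Y_i|=m+s_i-1$ for every $i$. Assume that

(a) $w$ is even if $m$ is even and some $s_i>1$;

(b) $3\nmid m$ and $m\ne5$ if some $s_i=3$.

\noindent Then there is a set of fitting quadruples that covers each fitting triple exactly $w$ times.
\end{lemma}

\begin{proof}
Put $d=2$ if $m$ is even and some $s_i>1$, and $d=1$ otherwise. There is a colouring $\chi_i$ of the $s_i$-subsets of $Y_i$ by $\Z_{m/d}$ in which each $(s_i-1)$-subset lies in exactly $d$ sets of each colour. This is trivial for $s_i=1$. For $s_i=2$ use a $d$-factorization of $K_{m+1}$, and for $s_i=3$ use Theorem~\ref{triples}.

Choose $w/d$ colours, and take the fitting quadruples $B$ for which $\sum_i\chi_i(B\cap Y_i)$ is one of them. A fitting triple lacks a point in exactly one $Y_i$. Among its $m$ fitting extensions, each value of the sum therefore occurs $d$ times.
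\end{proof}

We denote such a set by $[Y_1^{s_1}\cdots Y_n^{s_n}]_w$, omitting exponents equal to $1$. It covers no triple that does not fit.

A {\it $\lambda$-weight} on a finite set $I$ is an integer-valued function $w$ on the subsets of size at most $4$ such that $w(\emptyset)=0$ and
\begin{equation}\label{weight}
|A|\,w(A)+\sum_{i\in I\setminus A}w(A\cup\{i\})=\lambda\qquad\text{for all }A\subseteq I\text{ with }0\le|A|\le3.
\end{equation}
The {\it constant weight} $j$, which has value $j$ on all nonempty sets, is a $j|I|$-weight.

For a constant weight, the conclusion of the next construction is due to Khosrovshahi and Ajoodani-Namini \cite{KA91}. Related constructions for triple systems, which multiply $v-2$ and keep two points fixed, appear in \cite{T93} and, for general index, in \cite{NCJ}. Nonconstant weights let us use ingredients of different indices.

\begin{construction}\label{inflate}
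Let $m\ge1$, $3\nmid m$ and $m\ne5$. Let $w$ be a $\lambda$-weight on $I$ with values in $[0,m]$. If $m$ is even, assume that $w(A)$ is even for $|A|=2,3$. If a $\QS(m+3,w(\{i\}))$ exists for each $i\in I$, then so does a $\QS(m|I|+3,\lambda)$.
\end{construction}

\begin{proof}
Order $I$ linearly. The point set is the disjoint union of $S=\{\infty_1,\infty_2,\infty_3\}$ and $m$-sets $X_i$, $i\in I$. For each nonempty $A\subseteq I$ with $|A|\le4$ we define a block set $\B_A$.

{\bf Step 1:} For $A=\{i\}$, take a $\QS(m+3,w(A))$ on $X_i\cup S$.

{\bf Step 2:} For $A=\{i<j\}$, take the three families
\begin{gather*}
[(X_i\cup\{\infty_1,\infty_2\})^3X_j]_{w(A)},\qquad
[(X_i\cup\{\infty_1\})^2(X_j\cup\{\infty_3\})^2]_{w(A)},\\
[X_i(X_j\cup\{\infty_2,\infty_3\})^3]_{w(A)}.
\end{gather*}

{\bf Step 3:} For $A=\{i<j<k\}$, take the three families
$$[(X_i\cup\{\infty_1\})^2X_jX_k]_{w(A)},\quad
[X_i(X_j\cup\{\infty_2\})^2X_k]_{w(A)},\quad
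[X_iX_j(X_k\cup\{\infty_3\})^2]_{w(A)}.$$

{\bf Step 4:} For $A=\{i,j,k,l\}$, take $[X_iX_jX_kX_l]_{w(A)}$.

The {\it support} of a set of points is the set of those $i$ for which it meets $X_i$. Every block of $\B_A$ has support $A$. In Step 2, only the blocks of the first family have exactly one point in $X_j\cup\{\infty_3\}$, and only those of the third have exactly one point in $X_i\cup\{\infty_1\}$. In Step 3, the family of a block is determined by which of $X_i\cup\{\infty_1\}$, $X_j\cup\{\infty_2\}$, $X_k\cup\{\infty_3\}$ contains two of its points. So no block is repeated.

Let $T$ be a triple with support $A$. A block containing $T$ has support $A$ or $A\cup\{l\}$ for some $l\notin A$. By (\ref{weight}), it suffices to show that $T$ fits exactly $|A|$ of the families for $A$, and exactly one of the families for each $A\cup\{l\}$. Here we regard every triple of $X_i\cup S$ as fitting the family of Step 1. There are four cases.

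(1) $A=\emptyset$. Then $T=S$, which fits each family of Step 1.

(2) $A=\{i\}$. Then $T$ fits the family for $A$. If $i<l$, it fits only the first family for $\{i,l\}$ when $\infty_3\notin T$, only the second when $\infty_3\in T$ and $\infty_2\notin T$, and only the third when $\infty_2,\infty_3\in T$. The case $l<i$ follows by interchanging $\infty_1$ and $\infty_3$.

(3) $A=\{i<j\}$. Write $T=\{x,y,z\}$ with $x\in X_i$ and $y\in X_j$. Then $T$ fits exactly two families for $A$: the first and second if $z\in X_i\cup\{\infty_1\}$, the first and third if $z=\infty_2$, and the second and third if $z\in X_j\cup\{\infty_3\}$. Among the families for $\{i,j,l\}$, it fits just the one whose squared factor contains $z$.

(4) $|A|=3$. Then $T$ fits all three families for $A$, and the single family for $A\cup\{l\}$.
\end{proof}

Call a weight $w$ {\it even} if $4\mid w(A)$ for $|A|=1$ and $2\mid w(A)$ for $|A|=2,3$.

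\begin{lemma}\label{eight}
Let $\lambda\equiv4\pmod8$ and $\lambda\ge12$. There is an even $\lambda$-weight on eight points with values in $[0,\max\{7,\lambda/4\}]$.
\end{lemma}

\begin{proof}
{\bf Step 1:} $\lambda=28,36$. Let $I=\Z_7\cup\{\omega\}$. A triple in $\Z_7$ has {\it class} $d\in\{1,2,3\}$ if it is of the form $\{x-d,x,x+d\}$, and class $0$ otherwise. Put $D(\{\omega\})=4$ and $D(\{x,x+1\})=D(\{\omega,x,x+3\})=2$ for $x\in\Z_7$. For triples $T\subset\Z_7$ use the table below, and let all remaining values be $0$.
$$\begin{array}{c|rrrr}
\text{class of }T&0&1&2&3\\\hline
D(T)&0&0&2&0\\
D(T\cup\{\omega\})&1&2&0&-2\\
D(\Z_7\setminus T)&0&1&-1&3
\end{array}$$
A pair with difference $d=1,2,3$ lies in two triples of class $0$, two of class $d$, and one of class $3,1,2$, respectively. The triples in $\Z_7$ disjoint from a triple of class $d\ne0$ have classes $0,0,d,d$. Those disjoint from a triple of class $0$ have classes $0,1,2,3$. The left side of (\ref{weight}) is therefore as follows.
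$$\begin{array}{l|l}
A=\emptyset,\ \{\omega\},\ \{x\},\ \{\omega,x\}&4,\quad 4,\quad 2+2,\quad 2+2\\
A=\{x,x+d\},\ d=1,2,3&4,\quad 2+2,\quad 2+2\\
A=\{\omega,x,x+d\},\ d=1,2,3&2+4-2,\quad 2+0+2,\quad 6+2-4+0\\
A\text{ a triple of class }0,1,2,3&1+3,\quad 2+2,\quad 6+0-2,\quad -2+6
\end{array}$$
So $D$ is an even $4$-weight with values in $[-2,4]$. The constant $4$ is an even $32$-weight. Hence $4-D$ is an even $28$-weight with values in $[0,6]$, and $4+D$ is an even $36$-weight with values in $[0,8]$.

{\bf Step 2:} $\lambda=12$. Let $I=\{a_1,a_2,b_1,b_2,c_1,c_2,x,y\}$. The {\it type} of a subset is the word obtained by deleting subscripts. Let $E(A)$ depend only on the type of $A$, with the following nonzero values.
$$\begin{array}{c|l}
7&aacc\\
6&bbxy\\
4&a,\ x,\ bb,\ cc,\ xy,\ aax\\
3&aaby,\ aacy,\ abxy,\ acxy,\ bbcc,\ bbcy,\ bccy\\
2&aa,\ ac,\ ay,\ bc,\ bx,\ by,\ abbc,\ abcc,\ bbcx,\ bccx,\\
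 &aab,\ abb,\ abc,\ abx,\ aby,\ acx,\ acy,\ bcx,\ bcy,\ ccx,\ ccy,\ cxy\\
1&aabb,\ aabc,\ abbx,\ abcx,\ accx
\end{array}$$
For each of the $41$ types with $|A|\le3$, the next table lists $|A|E(A)$, followed by the total contributions to (\ref{weight}) from adding a point with letter $a$, $b$, $c$, $x$, $y$.
{\small
$$\begin{array}{ll|ll|ll}
\emptyset&0;8,0,0,4,0&ay&4;0,4,4,0,0&bcc&0;4,3,0,2,3\\
a&4;2,0,4,0,2&bx&4;4,0,4,0,0&ccx&6;2,4,0,0,0\\
b&0;0,4,4,2,2&by&4;4,0,4,0,0&ccy&6;0,6,0,0,0\\
c&0;4,4,4,0,0&cx&0;4,4,2,0,2&axy&0;0,6,6,0,0\\
x&4;0,4,0,0,4&cy&0;4,4,2,2,0&bxy&0;6,6,0,0,0\\
y&0;4,4,0,4,0&aab&6;0,1,2,0,3&cxy&6;6,0,0,0,0\\
aa&4;0,4,0,4,0&aac&0;0,2,7,0,3&abc&6;1,2,2,1,0\\
bb&8;4,0,0,0,0&aax&12;0,0,0,0,0&abx&6;0,1,2,0,3\\
cc&8;0,0,0,2,2&aay&0;0,6,6,0,0&aby&6;3,0,0,3,0\\
xy&8;0,0,4,0,0&abb&6;1,0,4,1,0&acx&6;0,2,1,0,3\\
ab&0;2,2,4,2,2&bbc&0;4,0,3,2,3&acy&6;3,0,0,3,0\\
ac&4;0,4,0,2,2&bbx&0;2,0,4,0,6&bcx&6;2,2,2,0,0\\
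bc&4;4,0,0,2,2&bby&0;0,0,6,6,0&bcy&6;0,3,3,0,0\\
ax&0;4,4,4,0,0&acc&0;7,4,0,1,0&&
\end{array}$$}%
Each list has sum $12$. So $E$ is an even $12$-weight with values in $[0,7]$.

{\bf Step 3:} $\lambda=20$. Treat the points of Step 2 as variables, and let $\tau(A)$ be the coefficient of the monomial $\prod_{i\in A}i$ in
$$(a_1-x)(a_2-y)(c_1-b_1)(c_2-b_2).$$
A triple of variables occurs either in no term, or in two terms of opposite signs. So $\tau$ is an even $0$-weight. The two sets with $E>4$ have $\tau=1$. The sets with $\tau=-1$ have types $aabc$, $abbx$, $abby$, $accx$, $accy$ or $bcxy$, and on them $E\le1$. Hence $4-E+3\tau$ is an even $20$-weight with values in $[0,7]$.

{\bf Step 4:} $\lambda=32j+\lambda_0$, where $j\ge1$ and $\lambda_0\in\{12,20,28,36\}$. Add the constant $4j$ to the weight for $\lambda_0$. The values are at most $4j+7\le8j+3\le\lambda/4$ if $\lambda_0\ne36$, and at most $4j+8\le\lambda/4$ if $\lambda_0=36$.
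\end{proof}

\section{Constructions for links}

Let $G$ be a $u$-set. The {\it halves} of $G\times\{0,1\}$ are $G\times\{0\}$ and $G\times\{1\}$, and a subset is {\it mixed} if it meets both. A {\it link} $\Lk(u;c,r)$ is a set of mixed quadruples that covers each triple inside a half exactly $c$ times and each mixed triple exactly $c+r$ times. Links are special cases of the two-group designs studied in \cite{SB}. Filling both halves gives the following.

\begin{construction}\label{fill}
An $\Lk(u;c,r)$ and a $\QS(u,r)$ together yield a $\QS(2u,c+r)$.
\end{construction}

Our first links come from the classical doubling constructions; see \cite{H60,DV}.

\begin{lemma}\label{classical}
Let $u\ge4$.

\noindent 1. An $\Lk(u;0,r)$ exists if $0\le r\le u-1$ and $ur$ is even.

\noindent 2. An $\Lk(u;1,r)$ exists if $0\le r\le u-2$ and $u\equiv2,4\pmod6$.
\end{lemma}

\begin{proof}
1. Take $[Y_0^2Y_1^2]_r$, where $Y_0$ and $Y_1$ are the halves.

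2. For each block $B$ of a $\QS(u,1)$ on $G$, each $x\in B$ and $i=0,1$, take $((B\setminus\{x\})\times\{i\})\cup\{(x,1-i)\}$. Take also $e\times\{0,1\}$ for every pair $e\subset G$. These blocks cover each triple once. Let $F_i$, $i\in\Z_{u-1}$, be a one-factorization of the complete graph on $G$. Add the blocks $(e\times\{0\})\cup(f\times\{1\})$ with $e\in F_i$, $f\in F_{i+s}$ and $1\le s\le r$. They are new because $e\ne f$, and they cover each mixed triple $r$ times.
\end{proof}

For odd $u$ the index $r$ in Construction~\ref{fill} is restricted modulo $2$ or $4$, so we need more values of $c$. We shall build links with small $r$ and then increase $r$ by means of the next lemma. A set of cells in a square array is {\it $j$-regular} if it has exactly $j$ cells in each row and each column.

\begin{lemma}\label{cells}
Let $Z$ be a set of cells in an $h\times h$ array. A $j$-regular set disjoint from $Z$ exists in each of the following cases.

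\noindent 1. $Z$ is $s$-regular and $0\le j\le h-s$.

\noindent 2. $Z$ has at most three cells in each row and column, $h\ge13$ and $0\le j\le h-4$.
\end{lemma}

\begin{proof}
1. By K\H{o}nig's theorem, the complement of $Z$ splits into $1$-regular sets.

2. Choose a largest $Z'\supseteq Z$ with at most four cells in each row and column. By part 1 it is enough to prove that $Z'$ is $4$-regular. If it is not, then some row $k$ and some column $l$ each contain at most three cells of $Z'$. At least ten rows $k'$ have $(k',l)\notin Z'$. By maximality each of them contains four cells of $Z'$, and hence a cell $(k',l')$ of $Z'\setminus Z$. The columns in which row $k$ meets $Z'$ contain at most nine other cells of $Z'$. So one of these cells $(k',l')$ has $(k,l')\notin Z'$. Replacing it by $(k,l')$ and $(k',l)$ enlarges $Z'$, a contradiction.
\end{proof}

For the rest of this section, $G$ is an abelian group of order $u\ge5$ with $\gcd(u,6)=1$. Let $H$ be the set of nonzero elements of $G$ up to sign, and let $h=|H|=(u-1)/2$. Each pair in $G$ has a unique expression $\{m+k,m-k\}$ with $m\in G$ and $k\in H$. The {\it centroid} of a triple $\{x,y,z\}$ is $(x+y+z)/3$.

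We identify a multiset $U$ of elements of $G$ with the element $\sum_{g\in U}t^g$ of the integral group ring. Put $J=\sum_{g\in G}t^g$ and $P_k=t^k+t^{-k}$. Then $P_0=2$, $JP_k=2J$ and
\begin{equation}\label{cheb}
P_kP_l=P_{k+l}+P_{k-l}.
\end{equation}

\begin{construction}\label{difference}
Suppose that a $c$-subset $W(T)$ of $G$ is given for each triple $T\subset G$, with $W(T+g)=W(T)+g$ for all $g\in G$. Put
$$\Delta_k=cJ-\sum_{z\ne\pm k}W(\{k,-k,z\}),\qquad k\in H.$$
Let $M$ be a symmetric $H\times H$ array of subsets of $G$, each closed under negation, such that
\begin{equation}\label{row}
\sum_{l\in H}M(k,l)P_l=rJ+\Delta_k\qquad\text{for all }k\in H.
\end{equation}
If $M$ has a $j$-regular set of empty cells, then an $\Lk(u;c,r+2j)$ exists.
\end{construction}

\begin{proof}
{\bf Step 1:} Take $(T\times\{i\})\cup\{(g,1-i)\}$ for all triples $T$, all $g\in W(T)$ and $i=0,1$.

{\bf Step 2:} For all $k,l\in H$, $m\in G$ and $g\in M(k,l)$, take
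$$\{(m+k,0),\ (m-k,0),\ (m+g+l,1),\ (m+g-l,1)\}.$$

{\bf Step 3:} For each $(k,l)$ in the $j$-regular set, take the blocks of the same form for all $m,g\in G$.

A block of Step 2 or 3 determines $k,l,m,g$, so all the blocks are distinct. A triple inside a half lies in $c$ blocks, all from Step 1. Consider the triple $\{(m+k,0),(m-k,0),(m+e,1)\}$. The numbers of blocks containing it in Steps 1 and 2 are the coefficients of $t^e$ in $cJ-\Delta_k$ and in $\sum_lM(k,l)P_l$. By (\ref{row}) their sum is $c+r$. The assumptions on $M$ make the blocks of these two steps invariant under interchanging the halves, so they cover every mixed triple $c+r$ times. Step 3 covers every mixed triple $2j$ more times.
\end{proof}

In the applications, cells that are not mentioned are empty. The first application uses the relation $x+y=z+w$, which is familiar from K\"ohler's work on cyclic systems \cite{K79}.

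\begin{lemma}\label{three}
Let $u\ge5$ and $\gcd(u,6)=1$. An $\Lk(u;3,r)$ exists for each even $r$ with $0\le r\le u-3$.
\end{lemma}

\begin{proof}
Let $W(\{x,y,z\})=\{x+y-z,\ x-y+z,\ -x+y+z\}$. Then $W(\{k,-k,z\})=\{-z,z+2k,z-2k\}$. The sum of this expression over all $z\in G$ is $3J$, and $\Delta_k$ consists of the terms with $z=\pm k$. So $\Delta_k=2P_k+P_{3k}$. Put $M(k,k)=1+P_{2k}$. By (\ref{cheb}), equation (\ref{row}) holds with $r=0$. Apply Construction~\ref{difference} and Lemma~\ref{cells}(1) with $s=1$.
\end{proof}

\begin{lemma}\label{six}
Let $u\ge7$ and $\gcd(u,30)=1$. An $\Lk(u;6,r)$ exists for each even $r$ with $0\le r\le u-7$.
\end{lemma}

\begin{proof}
For a triple $T$ with centroid $g$, let $W_0(T)$ be the multiset of the six elements $g-2(x-g)$ and $g+4(x-g)$, $x\in T$.

Suppose that $g\notin T$. An equality $-2(x-g)=4(y-g)$ with $x,y\in T$ would force $x=g$ if $x=y$, and would force the third point of $T$ to equal $y$ if $x\ne y$. So $W_0(T)$ is a set, and we put $W(T)=W_0(T)$.

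If $g\in T$, then $T=\{g,g\pm d\}$ and $W_0(T)=\{g,g,g\pm2d,g\pm4d\}$. In this case we put $W(T)=\{g\pm d,g\pm2d,g\pm4d\}$, which has six elements since $\gcd(u,30)=1$.

We have $W_0(\{k,-k,z\})=\{-z,\ z\pm2k,\ 3z,\ -z\pm4k\}$. The sum of this expression over all $z\in G$ is $6J$, to which $z=\pm k$ contribute $2P_k+3P_{3k}+P_{5k}$. The rules $W_0$ and $W$ differ for $z=0,\pm3k$. For these three values, the change removes $P_0+2P_k$ and inserts $P_k+P_kP_{2k}=2P_k+P_{3k}$. Hence
$$\Delta_k=P_0+2P_k+2P_{3k}+P_{5k}.$$
Put $M(k,k)=P_{4k}$ and $M(k,2k)=M(2k,k)=P_k$. The elements $k,2k,k/2$ of $H$ are distinct, so $M$ is well defined and its nonempty cells form a $3$-regular set. By (\ref{cheb}),
$$\sum_lM(k,l)P_l=P_{4k}P_k+P_kP_{2k}+P_{k/2}P_{k/2}=\Delta_k.$$
Construction~\ref{difference} and Lemma~\ref{cells}(1) now give the links.
\end{proof}

\begin{lemma}\label{centroid}
Let $u\equiv7,11\pmod{12}$, and let $r$ be even with $2\le r\le u-7$. Then an $\Lk(u;1,r)$ exists. If $5\mid u$, then an $\Lk(u;2,r)$ and an $\Lk(u;5,r)$ exist as well.
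\end{lemma}

\begin{proof}
Choose $G$ to be a direct sum of cyclic groups of prime order. Let $K=\{0\}$ if $c=1$, and let $K$ be a subgroup of order $5$ if $c=2$ or $5$. Choose a $c$-subset $C=-C$ of $K$, and put $W(T)=g+C$, where $g$ is the centroid of $T$. Then $\Delta_k=CP_{k/3}$. We define $M$ so that (\ref{row}) holds with $r=2$. There are two kinds of rows.

(1) If $5k=0$, put $M(k,k)=J$ and $M(k,2k)=C$. These entries are symmetric because $4k=-k$. Equation (\ref{row}) holds because $k/3=2k$.

(2) Every other row can be written as $6k$ with $5k\ne0$. Put
\begin{align*}
M(6k,9k)&=C(P_{3k}+P_{9k}),\\
M(6k,4k)&=C(P_{2k}+P_{6k}),\\
M(6k,6k)&=J-C(1+P_{4k}+P_{6k}+P_{12k}).
\end{align*}
The three cells are distinct unless $13k=0$. In that case only the first two coincide, and the entry of that cell is defined as the sum of the two expressions. Replacing $k$ by $3k/2$ in the second line gives the transpose of the first, so $M$ is symmetric.

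We check that the entries are subsets of $G$. The order of $k$ is squarefree, so it has a prime factor $p\ge7$. If $nk\in K$ for an integer $n$, then $5nk=0$, and so $p\mid n$. Within each of the lists
$$\{\pm3,\pm9\},\qquad\{\pm2,\pm6\},\qquad\{0,\pm4,\pm6,\pm12\},$$
no nonzero difference has a prime factor greater than $5$. Moreover $\pm2,\pm3,\pm6,\pm9$ are distinct modulo $13$. Thus the translates of $C$ occurring in any one entry lie in different cosets of $K$, as required.

By (\ref{cheb}),
\begin{align*}
(P_{3k}+P_{9k})P_{9k}&=P_0+P_{6k}+P_{12k}+P_{18k},\\
(P_{2k}+P_{6k})P_{4k}&=2P_{2k}+P_{6k}+P_{10k},\\
(1+P_{4k}+P_{6k}+P_{12k})P_{6k}&=P_0+P_{2k}+2P_{6k}+P_{10k}+P_{12k}+P_{18k}.
\end{align*}
It follows that $\sum_lM(6k,l)P_l=2J+CP_{2k}=2J+\Delta_{6k}$.

To reach the stated values of $r$, we need a $j$-regular set of empty cells for each $j$ with $0\le j\le h-4$. If $\gcd(u,65)=1$, the cells named above form a $3$-regular set, and Lemma~\ref{cells}(1) applies. Otherwise $u\ge35$, so $h\ge17$ and Lemma~\ref{cells}(2) applies.
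\end{proof}

\section{The spectrum for odd orders}

We begin with the designs that will not be reached by recursion.

\begin{lemma}\label{four}
A $\QS(v,4)$ exists whenever $v\ge7$ and $\gcd(v,30)=1$.
\end{lemma}

\begin{proof}
The {\it mean} of a $4$-subset of $\Z_v$ is its sum divided by $4$. Let $\A$ consist of the $4$-subsets that contain their mean, and let $\B$ consist of the progressions $\{a,a+e,a+2e,a+3e\}$, $e\ne0$. A member of $\B$ has the form $\{g\pm k,g\pm3k\}$, where $g$ is its mean. So $\A\cap\B=\emptyset$. Since $9k\ne\pm k$, its ordering as a progression is unique up to reversal.

Let $T$ be a triple with sum $\sigma$. Put $\varepsilon=1$ if $\sigma/3\in T$, that is, if $T$ is a three-term progression, and put $\varepsilon=0$ otherwise. Let $n$ be the number of orderings $(x,y,z)$ of $T$ with $3y=2x+z$.

In a member of $\A$ containing $T$, the mean is either the fourth point or some $y\in T$. The fourth point is accordingly $\sigma/3$ or $4y-\sigma$. Those of these four candidates that lie outside $T$ give distinct blocks. The candidate $\sigma/3$ lies in $T$ exactly when $\varepsilon=1$. For $T=\{x,y,z\}$, we have $4y-\sigma=y$ exactly when $y=\sigma/3$, and $4y-\sigma=x$ exactly when $3y=2x+z$. So $T$ lies in $4-2\varepsilon-n$ members of $\A$.

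A member of $\B$ containing $T$ has exactly one ordering as a progression in which the point outside $T$ comes third or fourth. That point comes third in $n$ members and fourth in $2\varepsilon$ members. Hence $\A\cup\B$ covers $T$ four times.
\end{proof}

\begin{lemma}\label{small}
A $\QS(13,2)$, a $\QS(35,12)$ and a $\QS(43,12)$ exist.
\end{lemma}

\begin{proof}
In each case the sets $X_i$ are disjoint copies of a cyclic group. A triple is {\it transversal} if it meets three of them, and has {\it shape $21$} if it has two points in one and one point in another.

1. Take copies $X_0,X_1,X_2$ of $\Z_4$ and a point $\infty$. The blocks are

(a) all $4$-subsets of each $X_i\cup\{\infty\}$;

(b) $\{\infty,x,y,z\}$, where $\{x,y,z\}$ is transversal and $x+y+z\in\{0,3\}$;

(c) $\{x,x+1,y,z\}$, where $x,x+1\in X_i$, the points $y,z$ come one from each of the other two sets, and $x+y+z=i$;

(d) the unions of a pair in $X_i$ and a pair in $X_j$, $i<j$, exactly one of which has difference $2$.

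\noindent A triple in $X_i\cup\{\infty\}$ lies in two blocks of (a), and any other triple through $\infty$ lies in two blocks of (b). For each $i$, the blocks (c) cover the transversal triples with sum $i$ or $i+1$ once. Together with (b), they cover all transversal triples twice. A triple of shape $21$ lies in one block of each of (c) and (d) if its pair has difference $1$, and in two blocks of (d) otherwise.

2. Take five copies $X_i$ of $\Z_7$. For each $i$, fix a proper edge-colouring $\delta_i$, with colours $1,2,3$, of the complete graph on the other four indices. The blocks are

(a) those of an $\Lk(7;3,2)$ from Lemma~\ref{three} on each $X_i\cup X_j$;

(b) $\{x,x+\delta_i(\{j,k\}),y,z\}$, for all $i$ and all pairs $\{j,k\}$ of other indices, where the first two points lie in $X_i$, $y\in X_j$ and $z\in X_k$;

(c) those of $[X_iX_jX_kX_l]_3$ for each set of four indices.

\noindent A triple in $X_i$ lies in $4\cdot3$ blocks of (a). A triple of shape $21$ lies in $5$ blocks of (a) and $7$ of (b). A transversal triple lies in $3\cdot2$ blocks of (b) and $2\cdot3$ of (c).

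3. Take copies $X_0,X_1,X_2$ of $\Z_{14}$ and a point $\infty$, and put $U_i=\{4i,4i+1,4i+2,4i+3\}$. The blocks are

(a) all $4$-subsets of each $X_i\cup\{\infty\}$;

(b) $\{\infty,x,y,z\}$, where $\{x,y,z\}$ is transversal and $2(x+y+z)\in U_0\cup U_1\cup U_2$;

(c) $\{x,x',y,z\}$, where $x,x'\in X_i$ are distinct, $y,z$ come one from each of the other two sets, and $x+x'+2y+2z\in U_i$;

(d) those of $[X_i^2X_j^2]_8$ for $i<j$.

\noindent A triple in $X_i\cup\{\infty\}$ lies in $12$ blocks of (a), and any other triple through $\infty$ lies in $12$ blocks of (b). A triple of shape $21$ lies in $4$ blocks of (c) and $8$ of (d). For each $i$, a transversal triple with sum $\sigma$ lies in three blocks of (c) if $2\sigma\in U_i$, and in four otherwise. It lies in a block of (b) exactly when the first alternative occurs for some $i$. So it is covered $12$ times.
\end{proof}

\begin{lemma}\label{odd}
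Let $(v,\lambda)$ be admissible, with $v$ odd and $3\nmid v$. If Theorem~\ref{main} holds for all smaller orders, then a $\QS(v,\lambda)$ exists.
\end{lemma}

\begin{proof}
By Lemma~\ref{complement} we may assume that $0<\lambda\le(v-3)/2$. There are three cases.

1. $v\not\equiv3\pmod8$ or $8\mid\lambda$. Write $v=2m+3$ and $\lambda=2j$, so that $3\nmid m$ and $j\le m$. If $m$ is even, then $j$ is even by admissibility. If $4\mid m$, then $4\mid j$ by the assumption of this case. Hence $(m+3,j)$ is admissible, and a $\QS(m+3,j)$ exists. For $m\ne5$, apply Construction~\ref{inflate} to the constant weight $j$ on two points. For $m=5$ we have $v=13$ and $\lambda\in\{2,4\}$, and Lemmas~\ref{four} and \ref{small} supply the designs.

2. $v\equiv3\pmod8$ and $\lambda=4$. If $5\nmid v$, use Lemma~\ref{four}. Otherwise $v=5g$, where $g\equiv7\pmod8$ and $3\nmid g$, so a $\QS(g,4)$ exists. Place a copy on each of five disjoint $g$-sets $X_i$. Add $[X_i^2X_j^2]_4$ for every two of the sets and $[X_iX_jX_kX_l]_2$ for every four. Any three of the sets belong to two such collections of four, so each triple is covered four times.

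3. $v=8m+3$, $\lambda\equiv4\pmod8$ and $12\le\lambda\le4m$. Again $3\nmid m$. If $m\ge7$, Lemma~\ref{eight} gives an even $\lambda$-weight $w$ on eight points with values in $[0,m]$. Each pair $(m+3,w(\{i\}))$ is admissible, so Construction~\ref{inflate} applies. If $m<7$, then $(v,\lambda)$ is $(35,12)$, $(43,12)$ or $(43,20)$. The first two are covered by Lemma~\ref{small}. For the last, apply Construction~\ref{inflate} to the constant weight $4$ on five points, with sets $X_i$ of size $8$ and a $\QS(11,4)$.
\end{proof}

\section{The spectrum for even orders}

The links of Section 3 provide every index that is still missing.

\begin{lemma}\label{even}
Let $(v,\lambda)$ be admissible, with $v$ even and $3\nmid v$. If Theorem~\ref{main} holds for all smaller orders, then a $\QS(v,\lambda)$ exists.
\end{lemma}

\begin{proof}
Write $v=2u$. By Lemma~\ref{complement} and Theorem~\ref{known} we may assume that $3\le\lambda\le u-2$, so that $u\ge5$. By Construction~\ref{fill} it suffices to find an $\Lk(u;c,r)$ with $c+r=\lambda$ and $(u,r)$ admissible. There are three cases.

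1. $u$ is even. Every $r$ with $0\le r\le u-3$ is admissible for $u$. Use Lemma~\ref{classical}, with $(c,r)=(0,\lambda)$ if $\lambda\le u-3$ and with $(c,r)=(1,u-3)$ if $\lambda=u-2$.

2. $u\equiv1\pmod4$. Every even $r$ with $0\le r\le u-3$ is admissible for $u$. If $\lambda$ is even, use Lemma~\ref{classical} with $(c,r)=(0,\lambda)$. If $\lambda$ is odd, use Lemma~\ref{three} with $(c,r)=(3,\lambda-3)$.

3. $u\equiv3\pmod4$. The admissible $r$ are the multiples of $4$ with $0\le r\le u-3$. Choose the link from the following table.
\begin{center}
\begin{tabular}{c|l|l|l}
$\lambda\bmod4$&conditions&$(c,r)$&source\\\hline
$0$&$4\le\lambda\le u-3$&$(0,\lambda)$&Lemma~\ref{classical}\\
$1$&$5\le\lambda\le u-6$&$(1,\lambda-1)$&Lemma~\ref{centroid}\\
$1$&$\lambda=u-2$, \ $5\mid u$&$(5,u-7)$&Lemma~\ref{centroid}\\
$2$&$6\le\lambda\le u-5$, \ $5\mid u$&$(2,\lambda-2)$&Lemma~\ref{centroid}\\
$2$&$6\le\lambda\le u-5$, \ $5\nmid u$&$(6,\lambda-6)$&Lemma~\ref{six}\\
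$3$&$3\le\lambda\le u-4$&$(3,\lambda-3)$&Lemma~\ref{three}
\end{tabular}
\end{center}
Only $\lambda=u-2$ with $5\nmid u$ remains. Here the $\Lk(u;6,u-7)$ of Lemma~\ref{six} yields a $\QS(2u,u-1)$, and Lemma~\ref{complement} turns it into a $\QS(2u,u-2)$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{main}:}
Necessity is Theorem~\ref{necessary}. Sufficiency follows by induction on $v$, starting from the single block on four points. Theorem~\ref{known}(3) applies if $3\mid v$, and Lemma~\ref{odd} or Lemma~\ref{even} applies otherwise. \qed

\end{document}
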